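# A short proof of Dyson's formula for the two-component charged Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the ground state energy of $N$ bosons with charges $\pm1$ is $-AN^{7/5}+O(N^{4/3})$, where $A$ is the constant conjectured by Dyson. For the lower bound we expand the kinetic and Coulomb energies in one family of wavelets and apply an uncertainty inequality to each wavelet. Conditioning on all particles but one then leaves a one-body problem.

## 1. Introduction

For charges $e_1,\dots,e_N\in\{\pm1\}$ consider on $L^2(\mathbb R^{3N})$ the operator
$$
H_N=T+V,\qquad T=-\frac12\sum_{i=1}^N\Delta_i,\qquad V=\sum_{i<j}\frac{e_ie_j}{|x_i-x_j|}.
$$
Let $E(N)$ be the bottom of its spectrum, minimized over the charges. This is the ground state energy of the two-component charged Bose gas. Put
$$
I_0=\Big(\frac2\pi\Big)^{3/4}\int_0^\infty\big(1+x^4-x^2\sqrt{x^4+2}\,\big)\,dx=\frac{2^{3/2}\,\Gamma(3/4)}{5\pi^{1/4}\,\Gamma(5/4)}
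$$
and
$$
-A=\inf\Big\{\frac12\int|\nabla\Phi|^2-I_0\int\Phi^{5/2}\ :\ 0\le\Phi\in H^1(\mathbb R^3),\ \int\Phi^2\le1\Big\}.\tag{1}
$$

**Theorem.** *We have $0<A<\infty$, and there is a constant $C$ such that for all $N\ge1$,*
$$
\big|E(N)+AN^{7/5}\big|\le CN^{4/3}.
$$
*In particular, $E(N)=-AN^{7/5}+o(N^{7/5})$.*

### Previous results

Building on Foldy's calculation [F] in Bogoliubov theory, Dyson [D] proved $E(N)\le-cN^{7/5}$ for large $N$ and conjectured the constant $A$. Conlon, Lieb and Yau [CLY] proved $E(N)\ge-CN^{7/5}$. Lieb and Solovej [LS2], extending their work on jellium [LS1], proved the sharp asymptotic lower bound, and Solovej [S] proved the matching upper bound. Together these give Dyson's formula $E(N)=-AN^{7/5}+o(N^{7/5})$, the main theorem of [LS2]. It is remarked there that the error could be written as $N^{7/5-\xi}$ for some undetermined $\xi>0$.

I know of no other proof of the sharp lower bound; see [LSSY] for an exposition. The proof in [LS2] uses:

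- two localizations into boxes by the sliding method;
- a many-body localization of the kinetic energy that produces a lattice Laplacian;
- separate estimates for five classes of terms outside Bogoliubov's Hamiltonian;
- a priori bounds on condensation and neutrality, followed by localization of large matrices;
- a case analysis in the number of particles per box;
- a passage from the lattice back to the continuum.

### What is new

We prove the lower bound without any of these steps, and we obtain an explicit remainder. The proof rests on three short lemmas.

1. Lemma 1 is Bogoliubov's bound for a single mode, as an operator inequality for the full interaction in that mode. It holds for any number of particles with any charges, and follows from one double commutator.
2. Lemma 2 replaces the particle configuration inside a convex function by the density of a conditional one-body wave function. This is the whole mean-field limit.
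3. Lemma 3 provides a wavelet. By scale invariance, the kinetic energy and the Coulomb potential have exact expansions in its translates and dilates.

For completeness we also prove the upper bound. The trial states there are of the type used by Solovej [S]. The simplification is that Dirichlet eigenfunctions of cubes replace the phase-space construction and the operator Berezin–Lieb inequality.

No result of the papers above is used. Beyond elementary analysis and Fock space notation, we need only the inequalities of Hardy, Poincaré and Sobolev.

### Sources of ideas

Three ideas come from [LS1, LS2]: number-conserving operators with $[b,b^*]\le1$, the use of the Neumann gap, and the division of the kinetic energy between high and low momenta. Pitaevskii and Stringari [PS] used an uncertainty inequality to relate occupation numbers to density fluctuations. The wavelet expansions are forms of Calderón's reproducing formula, akin to the Fefferman–de la Llave decomposition [FL]. Freezing some particles to obtain a one-body problem is in the spirit of Lévy-Leblond [L] and Lieb and Yau [LY].

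### Conventions

The letter $C$ denotes absolute constants. Operator inequalities are meant as quadratic forms on $H^1$, and $\langle X\rangle=\langle\Psi,X\Psi\rangle$. For a one-body operator $O$, we write $O_i$ for its action on particle $i$. Functions are identified with multiplication operators, $p=-i\nabla$, and $\hat f(p)=\int f(x)e^{-ipx}dx$.

## 2. Preliminaries

Let $\xi(m)=\sqrt{m(m+1)}-m\in[0,\frac12)$. For $a>0$ and $w\ge0$ define
$$
\beta(a,w)=\max_{m\ge0}\{w\,\xi(m)-am\}=\tfrac12\big(a+w-\sqrt{a^2+2aw}\,\big).\tag{2}
$$
The maximum is attained at $m=\sinh^2(\tau/2)$ with $\tanh\tau=w/(a+w)$. The function $\beta$ is nonincreasing in $a$ and nondecreasing in $w$, and
$$
0\le\partial_w^2\beta\le\frac1{2a},\qquad 0\le\beta\le\min\Big\{\frac w2,\frac{w^2}{4a}\Big\}.\tag{3}
$$
For $\alpha,\rho>0$, the substitution $k=(8\pi\rho/\alpha)^{1/4}x$ gives
$$
\int_0^\infty\beta\Big(\frac{\alpha k^2}2,\frac{4\pi\rho}{k^2}\Big)\frac{k^2\,dk}{2\pi^2}=I_0\,\alpha^{-1/4}\rho^{5/4}.\tag{4}
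$$

The inequalities of Hölder and Sobolev give
$$
\int|u|^{5/2}\le C\|u\|_2^{7/4}\|\nabla u\|_2^{3/4},\qquad u\in H^1(\mathbb R^3),\tag{5}
$$
so $A<\infty$. Under $\Phi\mapsto s^{3/2}\Phi(s\,\cdot)$ the two terms in (1) scale as $s^2$ and $s^{3/4}$, so $A>0$. By scaling and $\|\nabla|u|\|_2\le\|\nabla u\|_2$, for all $\alpha,J>0$,
$$
\frac\alpha2\|\nabla u\|_2^2-J\int|u|^{5/2}\ \ge\ -\alpha^{-3/5}(J/I_0)^{8/5}AN^{7/5}\qquad\text{if }\|u\|_2^2\le N.\tag{6}
$$

## 3. One mode

Let $B\subset\mathbb R^3$ be a ball. Let $f$ be a bounded real function that vanishes outside $B$, with $\int f=0$ and $\int f^2=1$. Define the projections
$$
\Pi=|f\rangle\langle f|,\qquad P=|B|^{-1}|1_B\rangle\langle1_B|,\qquad Q=1_B-P
$$
on $L^2(\mathbb R^3)$, and the functions
$$
S=\sum_if(x_i)^2,\qquad W=\sum_{i<j}e_ie_jf(x_i)f(x_j).
$$

**Lemma 1.** *For all $a,v>0$,*
$$
a\sum_i\Pi_i+vW\ \ge\ -\beta(a,vS)-2v\|f\|_\infty^2\sum_iQ_i.
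$$

*Proof.* Both sides commute with $\sum_i1_B(x_i)$. It therefore suffices to consider a normalized $\Psi$ supported where exactly $n$ particles lie in $B$. For $n=0$ both sides vanish, so let $n\ge1$. Put
$$
\rho=\frac n{|B|},\qquad m=\sum_i\langle\Pi_i\rangle,\qquad \eta=4\|f\|_\infty^2\sum_i\langle Q_i\rangle,
$$
$$
Z=\sum_ie_if(x_i),\qquad b=\rho^{-1/2}\sum_ie_i(Pf)_i.
$$
The assumptions on $f$ give
$$
Pf^2P=|B|^{-1}P,\qquad fPf=|B|^{-1}\Pi,\qquad \Pi\le Q,\qquad |B|^{-1}\le\|f\|_\infty^2.
$$

The function $(Pf)_i\Psi$ vanishes unless $x_i\in B$ and exactly $n$ particles lie in $B$. So at each point at most $n$ terms of $b\Psi$ are nonzero, and the Cauchy–Schwarz inequality gives
$$
\|b\Psi\|^2\le\frac n\rho\sum_i\langle(fPf)_i\rangle=m.
$$
Moreover $\langle[b,b^*]\rangle=n^{-1}\sum_i\langle P_i-\Pi_i\rangle\le1$, so $\|b^*\Psi\|^2\le m+1$.

Since $e_i^2=1$, we have $\rho^{1/2}[b-b^*,Z]=\sum_i[[P,f],f]_i$. Here
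$$
\begin{aligned}
[[P,f],f]&=Pf^2+f^2P-2fPf\\
&=f^2-Qf^2Q+|B|^{-1}(1_B-Q-2\Pi)\\
&\ge f^2+|B|^{-1}1_B-4\|f\|_\infty^2Q.
\end{aligned}
$$
Taking expectations,
$$
\begin{aligned}
\langle S\rangle+\rho-\eta&\le\rho^{1/2}\langle[b-b^*,Z]\rangle\\
&\le2\rho^{1/2}\big(\sqrt m+\sqrt{m+1}\,\big)\|Z\Psi\|\\
&\le\rho+\big(\sqrt m+\sqrt{m+1}\,\big)^2\langle Z^2\rangle.
\end{aligned}
$$
Now $(\sqrt m+\sqrt{m+1})^{-2}=1-2\xi(m)\le1$, so
$$
\langle Z^2\rangle\ge(1-2\xi(m))\langle S\rangle-\eta.
$$
As $W=\frac12(Z^2-S)$, we obtain from (2)
$$
am+v\langle W\rangle+\frac{v\eta}2\ \ge\ am-v\langle S\rangle\xi(m)\ \ge\ -\beta(a,v\langle S\rangle)\ \ge\ -\langle\beta(a,vS)\rangle.
$$
The last step is Jensen's inequality. ∎

## 4. Conditioning on all particles but one

**Lemma 2.** *For every normalized $\Psi\in H^1(\mathbb R^{3N})$ there is a random function $\varphi\in H^1(\mathbb R^3)$ with $\|\varphi\|_2^2=N$ that has the following two properties.*

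*(a) For every Fourier multiplier $t$ with $0\le t(p)\le p^2$,*
$$
\sum_i\langle t_i\rangle=\mathbb E\,\langle\varphi,t\varphi\rangle.
$$

*(b) For every bounded $g\ge0$ and every $F\in C^2([0,\infty))$ with $0\le F''\le\gamma$,*
$$
\Big\langle F\Big(\sum_ig(x_i)\Big)\Big\rangle\le\mathbb E\,F\Big(\int g|\varphi|^2\Big)+\gamma\sum_i\langle g(x_i)^2\rangle.
$$

*Proof.* Sample $(x_1,\dots,x_N)$ with density $|\Psi|^2$. Let $\varphi_i$ be the function
$$
x\mapsto\Psi(x_1,\dots,x_{i-1},x,x_{i+1},\dots,x_N),
$$
normalized so that $\|\varphi_i\|_2^2=N$. Almost surely it is well defined and lies in $H^1$. Let $\varphi=\varphi_i$, where the index $i$ is chosen uniformly and independently. By Fubini's theorem $\mathbb E\langle\varphi_i,t\varphi_i\rangle=N\langle t_i\rangle$, which gives (a).

For (b), put $S=\sum_jg(x_j)$, $S_i=S-g(x_i)$ and $\sigma_i=\int g|\varphi_i|^2$. The function $G(s)=sF'(s)-F(s)$ is nondecreasing. The tangent line to $F$ at $S_i$ therefore gives
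$$
F(\sigma_i)\ge\sigma_iF'(S_i)-G(S_i)\ge\sigma_iF'(S_i)-G(S).
$$
Now $\sigma_i$ is the conditional expectation of $Ng(x_i)$ given $(x_j)_{j\ne i}$, and $S_i$ depends only on $(x_j)_{j\ne i}$. Also $F'(S_i)\ge F'(S)-\gamma g(x_i)$. Hence
$$
\begin{aligned}
\mathbb E\,F(\sigma_i)&\ge\mathbb E\big[Ng(x_i)F'(S_i)-G(S)\big]\\
&\ge\mathbb E\big[Ng(x_i)F'(S)-G(S)-\gamma Ng(x_i)^2\big].
\end{aligned}
$$
Average over $i$ and use $SF'(S)-G(S)=F(S)$. ∎

## 5. Wavelets

We need a compactly supported wavelet whose Fourier transform is concentrated near the unit sphere.

**Lemma 3.** *For all large $R$ there is a real radial $f\in C_c^\infty(\{|x|<R\})$ with $\int f=0$, $\int f^2=1$ and $\|f\|_\infty^2\le CR^{-3}$, such that the probability measure $d\nu=(2\pi)^{-3}|\hat f(q)|^2dq$ satisfies*
$$
\kappa:=\int\frac{d\nu}{|q|^5}=1+O(R^{-1}),\qquad \lambda:=\int\frac{d\nu}{|q|}=1+O(R^{-1}),\qquad \int_{|q|\le1/2}\frac{d\nu}{|q|^5}\le CR^{-2}.
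$$

*Proof.* Fix a nonzero real radial $\chi\in C_c^\infty(\{\frac12<|x|<1\})$ and put
$$
g(x)=\chi(x/R)\,\frac{\sin|x|}{|x|},\qquad f=\frac{\Delta^2g}{\|\Delta^2g\|_2}.
$$
The function $\sin|x|/|x|$ is fixed by $\Delta^2$. On the support of $g$, it and its derivatives up to order four are $O(R^{-1})$. Thus $|g|\le CR^{-1}$, and Leibniz's rule gives $|\Delta^2g-g|\le CR^{-2}$. In particular $\|\Delta^2g-g\|_2^2\le C/R$.

For large $R$ we have $\|g\|_2^2=4\pi\int_0^\infty\chi(r/R)^2\sin^2r\,dr\ge R/C$, and hence also $\|\Delta^2g\|_2^2\ge R/C$. This gives the bound on $\|f\|_\infty$, as well as
$$
\int\big(|q|^{-4}-1\big)^2d\nu=\frac{\|g-\Delta^2g\|_2^2}{\|\Delta^2g\|_2^2}\le CR^{-2}.
$$
For $0\le s\le4$ we have $\big||q|^{-s}-1\big|\le\big||q|^{-4}-1\big|$, so $\||q|^{-s}\|_{L^2(\nu)}=1+O(R^{-1})$. Taking $s=5/2$ and $s=1/2$ gives the claims on $\kappa$ and $\lambda$. The last claim follows because $|q|^{-5}\le(|q|^{-4}-1)^2$ for $|q|\le\frac12$. ∎

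For $k>0$ and $z\in\mathbb R^3$ define
$$
f_{k,z}(x)=k^{3/2}f(k(x-z)),\qquad d\mu=\frac{k^2\,dk\,dz}{2\pi^2}.
$$
Let $\Pi^{k,z},Q^{k,z},S^{k,z},W^{k,z}$ be the objects of Section 3 for the function $f_{k,z}$ and the ball with centre $z$ and radius $R/k$. Note that
$$
\int f_{k,z}(x)^2dx=\int f_{k,z}(x)^2dz=1,\qquad \|f_{k,z}\|_\infty^2\le C(k/R)^3.\tag{7}
$$

**Kinetic energy.** The operator $\int\Pi^{k,z}dz$ is the Fourier multiplier $k^{-3}|\hat f(p/k)|^2$. Substituting $|q|=|p|/k$, we get for every $K>0$
$$
\int_{k>K}k^2\,\Pi^{k,z}\,d\mu=p^2\int_{|q|<|p|/K}\frac{d\nu(q)}{|q|^5}.\tag{8}
$$

**Coulomb energy.** Let $h=f*f$. This function is radial, satisfies $|h|\le1$, and vanishes for $|x|\ge2R$. We have
$$
\int f_{k,z}(x)f_{k,z}(y)\,dz=h(k|x-y|).
$$
Since $|x|^{-2}$ has Fourier transform $2\pi^2/|q|$,
$$
\int_0^\infty h(r)\,dr=\int_{\mathbb R^3}\frac{h(x)}{4\pi|x|^2}\,dx=\frac{\pi\lambda}2.
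$$
Put $v_k=4\pi/(\lambda k^2)$, so that $v_k\,d\mu=\frac2{\pi\lambda}\,dk\,dz$. Then
$$
V=\sum_{i<j}e_ie_j\,\frac2{\pi\lambda}\int_0^\infty h(k|x_i-x_j|)\,dk=\int v_kW^{k,z}\,d\mu.\tag{9}
$$

## 6. The lower bound

By Hardy's inequality each $E(N)$ is finite, so we may assume that $N$ is large. Fix any charges. Set
$$
\delta=N^{-1/15},\qquad R=\delta^{-1},\qquad K=LN^{1/3},\qquad a_k=\frac{(1-2\delta)k^2}{2\kappa},
$$
where $L\ge1$ is an absolute constant chosen in Step 4. The constants $C$ do not depend on $L$ until then. The momentum $K$ lies between the inverse size $N^{1/5}$ of the cloud and the momentum $N^{2/5}$ of the correlations.

### Step 1. Very small and very large $k$

Since $W^{k,z}\ge-\frac12S^{k,z}$, the range $k\le K$ contributes at least $-NK/(\pi\lambda)$ to (9), by (7).

For $k\ge N^2$ we use $|h(r)|\le4R^2/r^2$ and Hardy's inequality $|x_i-x_j|^{-2}\le-4\Delta_i$. This range contributes at least
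$$
-CR^2N^{-2}\sum_{i<j}|x_i-x_j|^{-2}\ \ge\ -CR^2N^{-1}T\ \ge\ -\tfrac\delta2T.
$$

### Step 2. The remaining modes

Let $\mathcal D=\{(k,z):K<k<N^2\}$ and $F_k(s)=\beta(a_k,v_ks)$. Lemma 1 gives
$$
v_kW^{k,z}\ge-F_k(S^{k,z})-a_k\sum_i\Pi_i^{k,z}-Cv_k(k/R)^3\sum_iQ_i^{k,z}.\tag{10}
$$
We integrate this over $\mathcal D$.

Poincaré's inequality on a ball says that
$$
\langle u,Q^{k,z}u\rangle\le C(R/k)^2\int_{|x-z|<R/k}|\nabla u|^2.
$$
Hence $\int Q^{k,z}dz\le C(R/k)^5p^2$. The last term in (10) therefore contributes at least
$$
-C\Big(\int_K^\infty(R/k)^2dk\Big)T=-CR^2K^{-1}T\ \ge\ -\tfrac\delta2T.
$$

By (8) and Lemma 3, the multiplier $\int_{k>K}a_k\Pi^{k,z}d\mu$ is at most $(1-2\delta)p^2/2$ for all $p$. For $|p|\le K/2$ it is at most $C\delta^2p^2\le\delta p^2/2$. What remains of the kinetic energy $(1-\delta)p^2/2$ is thus at least
$$
t(p)=\begin{cases}(1-2\delta)\,p^2/2,&|p|\le K/2,\\ \delta\,p^2/2,&|p|>K/2.\end{cases}
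$$
We have shown that
$$
H_N\ \ge\ \sum_it_i-\int_{\mathcal D}F_k(S^{k,z})\,d\mu-CNK.\tag{11}
$$

### Step 3. Reduction to one particle

Let $\Psi\in H^1(\mathbb R^{3N})$ be normalized, and let $\varphi$ be given by Lemma 2. We apply part (b) with $F=F_k$ and $g=f_{k,z}^2$. By (3),
$$
0\le F_k''\le v_k^2/(2a_k)\le Ck^{-6},
$$
and by (7), $\int f_{k,z}(x)^4dz\le Ck^3$. The error term in (b), integrated over $\mathcal D$, is therefore at most
$$
CN\int_K^{N^2}k^{-6}\,k^3\,k^2\,dk\le CN\log N.
$$

For the main term, Jensen's inequality and the two normalizations in (7) give
$$
\int F_k\Big(\int f_{k,z}^2|\varphi|^2\Big)dz\le\int F_k\big(|\varphi(x)|^2\big)\,dx.
$$
By (4), the integral of the right side against $k^2dk/(2\pi^2)$ over all $k>0$ equals $I\int|\varphi|^{5/2}$, where
$$
I=I_0\Big(\frac\kappa{1-2\delta}\Big)^{1/4}\lambda^{-5/4}=I_0+O(\delta).
$$
Since $F_k\ge0$, (11) and Lemma 2(a) now yield
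$$
\langle H_N\rangle\ \ge\ \mathbb E\Big[\langle\varphi,t\varphi\rangle-I\int|\varphi|^{5/2}\Big]-CNK-CN\log N.\tag{12}
$$

### Step 4. The one-body problem

Write $\varphi=\varphi_<+\varphi_>$, where the two parts have momenta $|p|\le K/2$ and $|p|>K/2$. Each has squared norm at most $N$. By convexity,
$$
|\varphi|^{5/2}\le(1-\delta)^{-3/2}|\varphi_<|^{5/2}+\delta^{-3/2}|\varphi_>|^{5/2}.
$$
So the bracket in (12) is at least
$$
\Big(\frac{1-2\delta}2\|\nabla\varphi_<\|_2^2-\frac I{(1-\delta)^{3/2}}\int|\varphi_<|^{5/2}\Big)+\Big(\frac\delta2\|\nabla\varphi_>\|_2^2-\frac I{\delta^{3/2}}\int|\varphi_>|^{5/2}\Big).
$$

By (6), the first parenthesis is at least $-(1+C\delta)AN^{7/5}$.

For the second, use (5) together with $\|\varphi_>\|_2^2\le N$ and $\|\varphi_>\|_2\le2K^{-1}\|\nabla\varphi_>\|_2$:
$$
\int|\varphi_>|^{5/2}\le CN^{1/4}K^{-5/4}\|\nabla\varphi_>\|_2^2=CL^{-5/4}\delta^{5/2}\|\nabla\varphi_>\|_2^2.
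$$
The second parenthesis is thus nonnegative once $L$ is a sufficiently large absolute constant.

Since $\delta N^{7/5}=N^{4/3}$ and $NK=LN^{4/3}$, we conclude from (12) that
$$
E(N)\ge-AN^{7/5}-CN^{4/3}.\tag{13}
$$

## 7. The upper bound

We first compute the energy of a Bogoliubov state, following [S]. Set $E(0)=0$.

**Lemma 4.** *Let $\phi\in H^1(\mathbb R^3)$ be real, and let $(u_j)$ be a finite $L^2$-orthonormal family of real functions in $H^1(\mathbb R^3)$. Let $m_j\ge0$ and $M=\sum_jm_j$. Then there is a random integer $n\ge0$, with mean $\|\phi\|_2^2+M$ and variance at most $\|\phi\|_2^2+2M(M+1)$, such that*
$$
\mathbb E\,E(n)\le\frac12\|\nabla\phi\|_2^2-\sum_j\bigg(\frac{4\pi\big(\int\phi u_j^2\big)^2}{\|\nabla u_j\|_2^2}\,\xi(m_j)-\frac12\|\nabla u_j\|_2^2\,m_j\bigg).
$$

*Proof.* Treat the charges as variables and work in the bosonic Fock space over $L^2(\mathbb R^3\times\{\pm1\})$, with vacuum $\Omega$ and annihilation fields $\psi_\pm(x)$. The fields
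$$
c=(\psi_++\psi_-)/\sqrt2,\qquad d=(\psi_+-\psi_-)/\sqrt2
$$
are independent canonical Bose fields. The charge density is $\varrho=\psi_+^*\psi_+-\psi_-^*\psi_-=c^*d+d^*c$. With colons denoting normal order,
$$
\bigoplus_nH_n=\frac12\int\big(\nabla c^*\cdot\nabla c+\nabla d^*\cdot\nabla d\big)+\frac12\iint\frac{:\!\varrho(x)\varrho(y)\!:}{|x-y|}\,dx\,dy.
$$

Put $d_j=d(u_j)$ and $\tau_j=\sqrt{m_j/(m_j+1)}<1$. Let $\Psi$ be the normalization of
$$
\exp\Big(c^*(\phi)-\frac12\sum_j\tau_j(d_j^*)^2\Big)\Omega.
$$
This is a product of a coherent state and finitely many squeezed states. It involves finitely many $H^1$ orbitals, and its particle number $n$ has finite moments of all orders. All expectations below therefore converge.

We have
$$
c(x)\Psi=\phi(x)\Psi,\qquad d(x)\Psi=\sum_ju_j(x)d_j\Psi,\qquad d_j\Psi=-\tau_jd_j^*\Psi.
$$
Different modes are independent and $\langle d_j\rangle=0$, so the last relation gives
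$$
\langle d_i^*d_j\rangle=\delta_{ij}m_j,\qquad\langle d_id_j\rangle=-\delta_{ij}\sqrt{m_j(m_j+1)}.
$$
The number $n$ is a sum of independent variables. One is Poisson with mean $\|\phi\|_2^2$. The others are the $d_j^*d_j$, which have mean $m_j$ and, by Wick's rule, variance $2m_j(m_j+1)$. This gives the claims about the mean and variance of $n$.

The kinetic energy of $\Psi$ is $\frac12\|\nabla\phi\|_2^2+\frac12\sum_jm_j\|\nabla u_j\|_2^2$. Moreover,
$$
\begin{aligned}
\langle:\!\varrho(x)\varrho(y)\!:\rangle&=\phi(x)\phi(y)\,\big\langle:\!(d+d^*)(x)\,(d+d^*)(y)\!:\big\rangle\\
&=-2\sum_j\xi(m_j)\,(\phi u_j)(x)\,(\phi u_j)(y).
\end{aligned}
$$
By the Cauchy–Schwarz inequality,
$$
\iint\frac{(\phi u_j)(x)(\phi u_j)(y)}{|x-y|}\,dx\,dy=4\pi\big\||p|^{-1}(\phi u_j)\big\|_2^2\ge\frac{4\pi\big(\int\phi u_j^2\big)^2}{\|\nabla u_j\|_2^2}.
$$
The lemma follows because $H_n\ge E(n)$. ∎

### Step 1. The condensate

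Again let $N$ be large and $\delta=N^{-1/15}$. Choose $\Phi$ admissible in (1) with energy at most $-A+\delta$. By (5), $\|\nabla\Phi\|_2\le C$. Put $N_1=(1-2\delta)N$ and $\phi(x)=N_1^{4/5}\Phi(N_1^{1/5}x)$. Then
$$
\|\phi\|_2^2\le N_1,\qquad\|\nabla\phi\|_2^2\le CN^{7/5},\qquad\int\phi^r\le CN^{(4r-3)/5}\quad(2\le r\le6),\tag{14}
$$
and
$$
\frac12\|\nabla\phi\|_2^2-I_0\int\phi^{5/2}\le-AN^{7/5}+CN^{4/3}.\tag{15}
$$

### Step 2. The modes

Tile $\mathbb R^3$ by cubes $\Lambda$ of side $\ell=N^{-4/15}$. For $p\in\frac\pi\ell\{1,2,\dots\}^3$, let $u_{\Lambda,p}$ be the corresponding normalized Dirichlet eigenfunction of $\Lambda$, a product of sines, extended by zero. These functions are orthonormal, with $\|\nabla u_{\Lambda,p}\|_2=|p|$ and $u_{\Lambda,p}^2\le8\ell^{-3}$.

Let $\tilde\phi$ be the step function whose value on $\Lambda$ is
$$
\phi_\Lambda=\inf_p\int\phi\,u_{\Lambda,p}^2.
$$
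If $\bar\phi$ is the mean of $\phi$ on $\Lambda$, then $0\le\phi_\Lambda\le8\bar\phi$ and $|\phi_\Lambda-\bar\phi|\le8\ell^{-3}\int_\Lambda|\phi-\bar\phi|$. By the inequalities of Jensen and Poincaré,
$$
\|\tilde\phi\|_r\le8\|\phi\|_r,\qquad\|\phi-\tilde\phi\|_2\le C\ell\|\nabla\phi\|_2.\tag{16}
$$

Let $m_{\Lambda,p}$ be the maximizer in (2) for $a=p^2/2$ and $w=4\pi\phi_\Lambda^2/p^2$. The corresponding term of the sum in Lemma 4 is then at least
$$
\beta_\Lambda(p):=\beta\big(p^2/2,\ 4\pi\phi_\Lambda^2/p^2\big).
$$
This function is nonincreasing in $|p|$. By (3), $\beta(a,w)\le w^{9/8}a^{-1/8}$, so $\beta_\Lambda(p)\le C\phi_\Lambda^{9/4}|p|^{-5/2}$. The integral of $|p|^{-5/2}$ over a slab $|p_j|<\pi/\ell$ is $C\ell^{-1/2}$. Comparing the sum with an integral and using (4), we get
$$
\sum_p\beta_\Lambda(p)\ge\frac{\ell^3}{(2\pi)^3}\int_{\min_j|p_j|\ge\pi/\ell}\beta_\Lambda(p)\,dp\ge\ell^3\big(I_0\phi_\Lambda^{5/2}-C\ell^{-1/2}\phi_\Lambda^{9/4}\big).
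$$
By (14) and (16),
$$
\ell^{-1/2}\int\tilde\phi^{9/4}\le CN^{2/15}N^{6/5}=CN^{4/3},
$$
$$
\int\phi^{5/2}-\int\tilde\phi^{5/2}\le\frac52\|\phi\|_3^{3/2}\|\phi-\tilde\phi\|_2\le CN^{9/10}\,\ell\,N^{7/10}=CN^{4/3}.
$$
Summing over the cubes gives
$$
\sum_{\Lambda,p}\beta_\Lambda(p)\ge I_0\int\phi^{5/2}-CN^{4/3}.
$$
After increasing $C$, the same bound holds for a finite subfamily of the modes. Lemma 4 for that subfamily, together with (15), gives
$$
\mathbb E\,E(n)\le-AN^{7/5}+CN^{4/3}.\tag{17}
$$

### Step 3. Fixing the particle number

Since $\beta\ge0$ and $\xi\le\frac12$, the maximizer in (2) satisfies $m\le w/(2a)$. Hence
$$
M\le\sum_{\Lambda,p}\frac{4\pi\phi_\Lambda^2}{|p|^4}\le C\ell\|\tilde\phi\|_2^2\le CN^{11/15}\le\delta N.
$$
So $n$ has mean $\bar n\le(1-\delta)N$ and variance at most $CN^{22/15}$.

The sequence $E(n)$ is nonincreasing, because an extra particle can be placed far away with arbitrarily small kinetic energy. In particular $E(N)\le0$, and $E(n)\ge E(N)$ for $n\le N$. For $n>N$ we have $n-\bar n\ge\delta n$, so (13) gives
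$$
E(N)-E(n)\le Cn^{7/5}\le CN^{-3/5}\delta^{-2}(n-\bar n)^2.
$$
Taking expectations,
$$
E(N)\le\mathbb E\,E(n)+CN^{-3/5}\delta^{-2}N^{22/15}=\mathbb E\,E(n)+CN.
$$
With (17) this gives $E(N)\le-AN^{7/5}+CN^{4/3}$. Together with (13), the Theorem is proved. ∎

## References

[CLY] J. G. Conlon, E. H. Lieb and H.-T. Yau, *The $N^{7/5}$ law for charged bosons*, Commun. Math. Phys. **116** (1988), 417–448.

[D] F. J. Dyson, *Ground-state energy of a finite system of charged particles*, J. Math. Phys. **8** (1967), 1538–1545.

[F] L. L. Foldy, *Charged boson gas*, Phys. Rev. **124** (1961), 649–651; erratum **125** (1962), 2208.

[FL] C. Fefferman and R. de la Llave, *Relativistic stability of matter I*, Rev. Mat. Iberoamericana **2** (1986), 119–213.

[L] J.-M. Lévy-Leblond, *Nonsaturation of gravitational forces*, J. Math. Phys. **10** (1969), 806–812.

[LS1] E. H. Lieb and J. P. Solovej, *Ground state energy of the one-component charged Bose gas*, Commun. Math. Phys. **217** (2001), 127–163; erratum **225** (2002), 219–221.

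[LS2] E. H. Lieb and J. P. Solovej, *Ground state energy of the two-component charged Bose gas*, Commun. Math. Phys. **252** (2004), 485–534; arXiv:math-ph/0311010.

[LSSY] E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation*, Birkhäuser, 2005; arXiv:cond-mat/0610117.

[LY] E. H. Lieb and H.-T. Yau, *The Chandrasekhar theory of stellar collapse as the limit of quantum mechanics*, Commun. Math. Phys. **112** (1987), 147–174.

[PS] L. Pitaevskii and S. Stringari, *Uncertainty principle, quantum fluctuations, and broken symmetries*, J. Low Temp. Phys. **85** (1991), 377–388.

[S] J. P. Solovej, *Upper bounds to the ground state energies of the one- and two-component charged Bose gases*, Commun. Math. Phys. **266** (2006), 797–818; arXiv:math-ph/0406014.
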